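\documentclass[oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Cone}{cone}

\title[Lifting property and Coxeter matroids]{The classical lifting property,\\ Bruhat intervals and Coxeter matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Caselli, D'Adderio and Marietti that parabolic Bruhat intervals of finite Coxeter groups are Coxeter matroids. It is an induction on length, based on the classical lifting property, and it describes the faces of the associated polytopes at the same time.
\end{abstract}

\maketitle

\section{Introduction}

Coxeter matroids, which go back to Gelfand and Serganova \cite{GS}, extend the greedy characterization of matroids from the symmetric group to any finite Coxeter group $W$. A set of cosets of a parabolic subgroup $W_J$ is a Coxeter matroid if it has a maximum in every translate of the Bruhat order. By \cite{GS,SVZ}, this happens exactly when the edges of an associated polytope are parallel to roots.

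Kodama and Williams \cite{KW} met the polytopes of Bruhat intervals of the symmetric group in their work on the Kostant--Toda hierarchy, and showed that these intervals are Coxeter matroids. Tsukerman and Williams \cite{TW} proved that the faces of such a polytope come from subintervals. They did so by means of a generalized lifting property, and they treated Weyl groups by means of total positivity. The generalized lifting property is available only for finite simply laced groups \cite{CS}.

The theorem for all finite $W$ and all $J$ is due to Caselli, D'Adderio and Marietti \cite{CDM}. Their proof rests on reflection orderings and on Dyer's theorem that a Bruhat interval has exactly one increasing maximal chain \cite[Proposition~4.3]{Dyer}, which comes from the Hecke algebra. To describe the faces they also use a weak generalized lifting property, shellability and dihedral reflection subgroups and, when $J\neq\emptyset$, a study of limits of polytopes. More recently, Barkley \cite{Bar} showed that the edges of a Bruhat interval polytope are covering relations in every Coxeter group (we rely on the account in \cite[Proposition~A.1]{BG}).

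In this paper we give a proof that needs none of these tools. Besides the first properties of roots and Bruhat order, it uses the classical lifting property and the fact that a vertex of a polytope which does not maximize a linear form has a better neighbour. We show that the maximizers of a linear form $f$ on an interval $[u,v]$ form an interval (Theorem~\ref{faces}). We pick a simple reflection $s$ with $sv<v$, look at the sign of $f(\alpha_s)$, and pass to an interval with top element $sv$. The shorter intervals are those in the usual recursion for $R$-polynomials \cite{KL}. Only one case is not immediate, and it is settled by tilting the linear form (Lemma~\ref{tilt}). It follows that the image in $W/W_J$ of any Bruhat interval, and in particular any parabolic Bruhat interval, is a Coxeter matroid (Theorem~\ref{parabolic}). The weak generalized lifting property comes out as a corollary.

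One statement has to be corrected. The second part of \cite[Theorem~6.3]{CDM} says that the faces of the polytope of a parabolic interval come from parabolic intervals. This fails already for $W=S_3$ (Remark~\ref{triangle}). We prove that the faces come from images of intervals of $W$. This is the same statement when $J=\emptyset$, and it is the form in which the result appears for Weyl groups in \cite[Theorem~7.13]{TW}.

All arguments are uniform in the type of $W$.

\section{Notation and background}

We fix a finite Coxeter system $(W,S)$, with identity $e$, length function $\ell$ and set of reflections $T$, and we refer to \cite{BB} for the basic theory. The Bruhat order is denoted by $\leq$ and its covering relation by $\lhd$. Any two comparable elements are joined by a chain of covering relations, and each of these has the form $z\lhd tz$ with $t\in T$.

\begin{pro}[Lifting property, {\cite[Proposition~2.2.7]{BB}}]\label{lifting}
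Let $x<y$ in $W$ and $s\in S$. If $x<sx$ and $sy<y$, then $x\leq sy$ and $sx\leq y$.
\end{pro}

Let $V$ be the geometric representation of $W$, with its invariant form $(\,,\,)$, and let $\alpha_t$ be the positive root, of unit length, of $t\in T$. Recall that $z<tz$ if and only if the root $z^{-1}\alpha_t$ is positive.

\begin{lem}\label{step}
Let $q\in V$ satisfy $(q,\alpha_s)\leq 0$ for all $s\in S$. If $t\in T$ and $z<tz$, then $tzq=zq+c\,\alpha_t$ with $c\geq 0$. If $(q,\alpha_s)<0$ for all $s\in S$, then $c>0$.
\end{lem}

\begin{proof}
The formula for a reflection gives $c=-2(q,z^{-1}\alpha_t)$.
\end{proof}

For $w\in W$, we write $x\leq^w y$ if $w^{-1}x\leq w^{-1}y$. Let $J\subseteq S$, let $W_J$ be the subgroup generated by $J$, and let $\pi\colon W\to W/W_J$ be the projection. For cosets $A$ and $B$, we write $A\leq^w B$ if $x\leq^w y$ for some $x\in A$ and $y\in B$, and we omit $w$ when $w=e$. Every coset has a minimum in Bruhat order, and
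\begin{equation}\label{cosets}
A\leq B\iff \min A\leq \min B
\end{equation}
by \cite[Proposition~2.5.1]{BB}. In particular $\leq$, and hence each of its translates $\leq^w$, is a partial order on $W/W_J$.

A subset $\mathcal M$ of $W/W_J$ is a \emph{Coxeter matroid} if it has a maximum with respect to $\leq^w$ for every $w\in W$ (the \emph{Maximality Property}). Given $q\in V$ with $(q,\alpha_s)=0$ for $s\in J$ and $(q,\alpha_s)<0$ for $s\notin J$, the polytope $\Delta_{\mathcal M}(q)$ is the convex hull of the points $zq$ with $\pi(z)\in\mathcal M$. Faces are understood to be nonempty.

From the theory of polytopes we need only the principle behind the simplex method (see \cite[Lemma~3.6]{Z}).

\begin{pro}\label{simplex}
Let $f$ be a linear form and let $a$ be a vertex of a polytope $P$. If $a$ does not maximize $f$ on $P$, then an edge of $P$ joins $a$ to a vertex with a larger value of $f$. Consequently, every vertex is joined to a maximizing vertex by a path of edges along which $f$ strictly increases.
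\end{pro}

We now fix $p\in V$ with $(p,\alpha_s)<0$ for all $s\in S$. If $\rho\in V^*$ is positive on the simple roots, then Lemma~\ref{step} gives
\begin{equation}\label{rho}
x<y\ \Longrightarrow\ \rho(xp)<\rho(yp).
\end{equation}
So, for each $z\in W$, the function $y\mapsto\rho(z^{-1}yp)$ attains its minimum only at $y=z$. Hence, for a nonempty $M\subseteq W$, the points $zp$ with $z\in M$ are distinct vertices of $\Delta_M(p)$. For $f\in V^*$ we set
\[
M_f=\{z\in M:\ f(zp)\geq f(yp)\text{ for all }y\in M\}.
\]
The faces of $\Delta_M(p)$ are the polytopes $\Delta_{M_f}(p)$. Two distinct elements $y,z$ are \emph{adjacent in $M$} if $yp$ and $zp$ span an edge of $\Delta_M(p)$, that is, if $\{y,z\}=M_f$ for some $f$.

The next lemma is a special case of the easy implication in the Gelfand--Serganova Theorem \cite{GS,SVZ}.

\begin{lem}\label{extrema}
Let $M\subseteq W$ be nonempty, and suppose that any two elements adjacent in $M$ are in covering relation. Then $M$ has a maximum and a minimum with respect to $\leq^w$, for every $w\in W$.
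\end{lem}

\begin{proof}
Choose $\rho\in V^*$ positive on the simple roots and such that $h=\rho\circ w^{-1}$ takes distinct values on the vertices of $\Delta_M(p)$. If $y$ and $z$ are adjacent, then $w^{-1}y$ and $w^{-1}z$ differ by a reflection, so $y$ and $z$ are comparable in $\leq^w$. By \eqref{rho}, the larger one has the larger value of $h$. By Proposition~\ref{simplex}, the unique element of $M_h$ is therefore the maximum of $M$. Likewise, the unique element of $M_{-h}$ is the minimum.
\end{proof}

\section{Low and high elements}\label{lowhigh}

Fix $s\in S$. For $z\in W$, let $z^-$ be the smaller and $z^+$ the larger of $z$ and $sz$. We call $z$ \emph{low} if $z=z^-$ and \emph{high} if $z=z^+$. If $x\leq y$, then Proposition~\ref{lifting} applies to $x^-<y^+$, and so
\begin{equation}\label{monotone}
x\leq y\ \Longrightarrow\ x^-\leq y^-\ \text{ and }\ x^+\leq y^+.
\end{equation}
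Moreover, by Lemma~\ref{step}, for all $f\in V^*$ and $z\in W$,
\begin{equation}\label{sign}
f(z^+p)-f(z^-p)\ \text{ has the same sign as }\ f(\alpha_s).
\end{equation}

\begin{lem}\label{shift}
If all elements of an interval $[x,y]$ are low, then $s[x,y]=[sx,sy]$.
\end{lem}

\begin{proof}
If $z\in[x,y]$, then $sz=z^+\in[sx,sy]$ by \eqref{monotone}. Conversely, if $z\in[sx,sy]$, then $z^-\in[x,y]$ by \eqref{monotone}. We cannot have $z=z^-$, since the high element $sx$ would then lie in $[x,y]$. Thus $z=sz^-\in s[x,y]$.
\end{proof}

The following lemma is the key step. Its proof moves a linear form along a line until the set of maximizers changes, as in the parametric simplex method of Gass and Saaty \cite{GaS}.

\begin{lem}\label{tilt}
Let $M=[a,b]$ with $a<sa\leq b$, and suppose that $M_g$ is an interval for every $g\in V^*$. If $g(\alpha_s)>0$ and $z\in M_g$, then $sa\leq z$.
\end{lem}

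\begin{proof}
Let $\lambda\in V^*$ be $0$ on $\alpha_s$ and $1$ on the other simple roots, so that $\lambda$ is positive on all positive roots other than $\alpha_s$. By Lemma~\ref{step}, the function $y\mapsto\lambda(yp)$ weakly increases along each covering relation, and strictly so unless the relation has the form $y\lhd sy$. Hence $\lambda(yp)>\lambda(ap)$ for all $y\in M\setminus\{a,sa\}$.

We use induction on $\ell(z)$, for all $g$ at once. We have $z\neq a$ by \eqref{sign}, and we may assume $z\neq sa$. Then $\lambda(zp)>\lambda(ap)$, so $z\notin M_{g-\tau\lambda}$ for large $\tau$. Take the largest $\tau\geq0$ such that $z\in M_{g-\tau\lambda}$, and put $g'=g-\tau\lambda$. Some $y\in M_{g'}$ has $\lambda(yp)<\lambda(zp)$, since otherwise $\tau$ could be increased. So $z$ is not the minimum $x$ of the interval $M_{g'}$, and $x<z$. As $g'(\alpha_s)=g(\alpha_s)>0$, the induction hypothesis gives $sa\leq x<z$.
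\end{proof}

\section{Faces are Bruhat intervals}\label{main}

We now prove the main result in the case $J=\emptyset$.

\begin{thm}\label{faces}
Let $u\leq v$ in $W$. For every $f\in V^*$, the set $[u,v]_f$ is a Bruhat interval. Equivalently, each face of $\Delta_{[u,v]}(p)$ equals $\Delta_{[x,y]}(p)$ for some $u\leq x\leq y\leq v$.
\end{thm}

\begin{proof}
We use induction on $\ell(v)$, the case $v=e$ being trivial. Choose $s\in S$ with $sv<v$, adopt the notation of Section~\ref{lowhigh}, and set
\[
I=[u,v],\qquad K=[u^-,sv],\qquad g=f\circ s.
\]
Note that $g(\alpha_s)=-f(\alpha_s)$. By \eqref{monotone},
\begin{equation}\label{IK}
z\in I\cup K\ \Longrightarrow\ z^+\in I\ \text{ and }\ z^-\in K.
\end{equation}
In particular, left multiplication by $s$ is a bijection from the low elements of $K$ to the high elements of $I$.

\smallskip
\emph{Case 1: $f(\alpha_s)>0$, or $u\not\leq sv$.}
Here all elements of $I_f$ are high and all elements of $K_g$ are low. If $f(\alpha_s)>0$, this follows from \eqref{sign} and \eqref{IK}. If $u\not\leq sv$, it follows from \eqref{IK}, because $I\cap K=\emptyset$. The bijection above then gives $I_f=sK_g$, which is an interval by induction and Lemma~\ref{shift}.

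\smallskip
\emph{Case 2: $f(\alpha_s)<0$ and $u\leq sv$.}
We show that $I_f\subseteq[u,sv]$. It then follows that $I_f=[u,sv]_f$, which is an interval by induction.

Suppose that $z\in I_f$ and $z\not\leq sv$. By \eqref{IK}, the element $z$ is high and $sz\in K$. By \eqref{sign} we have $f(szp)>f(zp)$, so $sz\notin I$, that is, $u\not\leq sz$. Since $u^-\leq sz$, this forces $u^-=su$. Thus $K=[su,sv]$ with $su<u\leq sv$. By induction, Lemma~\ref{tilt} applies to $K$, and it shows that $sz\notin K_g$.

By Proposition~\ref{simplex}, there is $y$ adjacent to $sz$ in $K$ with $g(yp)>g(szp)$, that is, $f(syp)>f(zp)$. Hence $sy\notin I$. Since $y^+\in I$, we get $y=y^+$ and $u\leq y\leq sv$. By induction $\{y,sz\}$ is an interval, so $y$ and $sz$ are comparable. If $y<sz$, then $u\leq sz$. If $sz<y$, then $z=(sz)^+\leq y^+=y\leq sv$. Both conclusions are false, and the inclusion is proved.

\smallskip
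\emph{Case 3: $f(\alpha_s)=0$.}
By induction, $K_f$ is an interval $[x,y]$. By \eqref{sign} and \eqref{IK}, the form $f$ has the same maximum on $\Delta_I(p)$ and on $\Delta_K(p)$, and
\[
I_f=\{z\in I:\ x\leq z^-\leq y\}.
\]
By \eqref{monotone}, this set has maximum $y^+$ and is order-convex, i.e.\ it contains every element lying between two of its elements.

\smallskip
In all three cases $I_f$ is order-convex and has a maximum, so it only remains to find a minimum. As $f$ was arbitrary, we now know that any two elements adjacent in $I$ are in covering relation. The same holds in $I_f$, because an edge of a face is an edge of the polytope. So $I_f$ has a minimum by Lemma~\ref{extrema}, applied with $w=e$.
\end{proof}

\begin{cor}\label{matroid}
Let $u\leq v$ in $W$. Any two elements adjacent in $[u,v]$ are in covering relation, and $[u,v]$ is a Coxeter matroid.
\end{cor}

\begin{proof}
An interval with two elements is a covering relation. Now apply Lemma~\ref{extrema}.
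\end{proof}

We also recover the weak generalized lifting property \cite[Theorem~3.5]{CDM}, which is not needed in the sequel. Here $\Cone(R)$ is the set of nonnegative linear combinations of elements of $R$.

\begin{cor}\label{weak}
Let $u<v$ in $W$, and put $R=\{\alpha_t:\ u\leq tv\lhd v\}$ and $R'=\{\alpha_t:\ u\lhd tu\leq v\}$. Then $\Cone(R)\cap\Cone(R')\neq\{0\}$.
\end{cor}

\begin{proof}
Otherwise, since $R$ and $R'$ consist of positive roots, $0$ is not in the convex hull of $R\cup(-R')$. So some $f\in V^*$ is positive on $R$ and negative on $R'$. By Corollary~\ref{matroid} and Lemma~\ref{step}, the form $f$ strictly decreases along every edge leaving $up$ or $vp$. Hence $u,v\in[u,v]_f$ by Proposition~\ref{simplex}. Theorem~\ref{faces} gives $[u,v]_f=[u,v]$, which is impossible because $f$ is negative on $R'\neq\emptyset$.
\end{proof}

\begin{rem}
Theorem~\ref{faces} and Corollary~\ref{weak} do not require $W$ to be finite. Bruhat intervals are always finite, and one may assume that $S$ is finite by discarding the generators that do not occur in $v$. If $V$ contains no suitable point $p$, one adjoins a new basis vector $p$ with $(p,\alpha_s)=-1$ for all $s\in S$, as in \cite[Appendix~A]{BG}. The proofs above then apply unchanged.
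\end{rem}

\section{Parabolic intervals satisfy the Maximality Property}

Let $J\subseteq S$, and fix $q\in V$ with $(q,\alpha_s)=0$ for $s\in J$ and $(q,\alpha_s)<0$ for $s\notin J$. The general case follows by projecting the results of Section~\ref{main}. For the Maximality Property this step is standard (cf.\ \cite[Proposition~4.1]{SVZ}).

\begin{thm}\label{parabolic}
Let $(W,S)$ be a finite Coxeter system and $J\subseteq S$. Let $\mathcal M$ be a parabolic interval $[A,B]$ with $A\leq B$ in $W/W_J$ or, more generally, any set of the form $\pi([u,v])$ with $u\leq v$ in $W$. Then:
\begin{enumerate}
\item $\mathcal M$ is a Coxeter matroid;
\item each face of $\Delta_{\mathcal M}(q)$ equals $\Delta_{\pi([x,y])}(q)$ for some $x\leq y$ in $W$ with $\pi([x,y])\subseteq\mathcal M$;
\item each edge of $\Delta_{\mathcal M}(q)$ is parallel to a root.
\end{enumerate}
\end{thm}

\begin{proof}
By \eqref{cosets} we have $[A,B]=\pi([\min A,\min B])$, so we may write $\mathcal M=\pi([u,v])$.

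(1) Let $w\in W$. By Corollary~\ref{matroid}, the interval $[u,v]$ has a maximum $m$ with respect to $\leq^w$. By the definition of $\leq^w$ on cosets, $\pi(m)$ is the maximum of $\mathcal M$.

(2) Let $f\in V^*$, and write $[u,v]_f=[x,y]$ by Theorem~\ref{faces}. If $z$ and $z'$ are in covering relation, in either order, then Lemma~\ref{step} gives
\begin{equation}\label{compare}
z'q-zq=\kappa\,(z'p-zp)\qquad\text{for some }\kappa\geq0.
\end{equation}
Since $f(zp)$ is constant for $z\in[x,y]$, it follows that $f(zq)$ takes a constant value $c$ for $z\in[x,y]$.

Now let $z\in[u,v]$. By Proposition~\ref{simplex} and Corollary~\ref{matroid}, there is a sequence $z=z_0,z_1,\ldots,z_k\in[u,v]$ with $z_k\in[x,y]$, in which consecutive terms are in covering relation and $f(z_ip)$ strictly increases. By \eqref{compare}, at each step either $z_{i+1}q=z_iq$ or $f(z_{i+1}q)>f(z_iq)$. Thus $f(zq)\leq c$, with equality only if $zq=z_kq$. So the face of $\Delta_{\mathcal M}(q)$ on which $f$ is maximal is $\Delta_{\pi([x,y])}(q)$.

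(3) If this face is an edge, then $zq\neq tzq$ for some covering relation $z\lhd tz$ in $[x,y]$, and so the edge is parallel to $\alpha_t$.
\end{proof}

\begin{rem}\label{triangle}
In (2) one cannot replace $\pi([x,y])$ by a parabolic interval, even if $\mathcal M$ is one, contrary to the second assertion of \cite[Theorem~6.3]{CDM}. Let $W=S_3$, $S=\{s_1,s_2\}$ and $J=\{s_2\}$. Then $W/W_J$ is the chain
\[
A=W_J\ <\ s_1W_J\ <\ s_2s_1W_J=B,
\]
and $\Delta_{[A,B]}(q)$ is a triangle. One of its edges corresponds to $\{A,B\}$. This set equals $\pi([s_2,s_2s_1])$, but it is not an interval of $W/W_J$. The argument in \cite{CDM} does arrive at (2). What fails is its last step, which identifies $\pi([x,y])$ with $[\pi(x),\pi(y)]$.
\end{rem}

\end{document}
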